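\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Fractional Schr\"odinger equation on $\T^d$]{Global regularity for the energy subcritical fractional Schr\"odinger equation on higher dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing cubic Schr\"odinger equation with dispersion of order $\alpha$ on the torus $\T^d$, $d\geq 5$. It is energy subcritical for $\alpha>\frac d2$, while the known Strichartz estimates reach the energy space only for $\alpha>d-2$. Using a normal form at high frequencies we prove that, for almost every $\alpha>\frac d2+O(d^{2/3})$, all smooth solutions are global and their Sobolev norms grow at most polynomially. For large $d$ the flow fails to be smooth on the energy space in most of this range. In dimensions five and six we prove global wellposedness in the energy space, with polynomial bounds, for every energy subcritical $\alpha$.
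\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with large solutions of the defocusing equation
\begin{equation}\label{sch}
\left\{
\begin{array}{l}
iu_t=|D|^{\alpha}u+|u|^2u,\quad x\in\T^d,\quad t\in\R,\\
u(x,0)=u_0(x)\in H^s(\T^d),
\end{array}\right.
\end{equation}
where $\T^d=(\R/2\pi\Z)^d$, $d\geq5$, $|D|=\sqrt{-\Delta}$ and $\alpha>2$. We write $\beta=\alpha/2$ throughout. The case $\alpha=4$ is the biharmonic NLS equation. Smooth solutions conserve the $L^2$ norm and the energy
$$
E(u)=\int_{\T^d}\big||D|^{\beta}u\big|^2dx+\frac12\int_{\T^d}|u|^4dx,
$$
so they stay bounded in $H^\beta$. The scaling index is $\frac{d-\alpha}2$. Hence the equation is energy subcritical when $\alpha>\frac d2$, and the basic question is whether smooth solutions are global in this range. On $\R^d$ the biharmonic equation, for example, is globally wellposed up to and including the critical dimension $d=8$, see Pausader, \cite{P}.

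Much less is known on the torus. The periodic theory for $\alpha=2$ goes back to Bourgain, \cite{B1}. Dinh in \cite{D} proved Strichartz estimates for fractional dispersion on compact manifolds. They give local wellposedness for $s>\frac{d-1}2$, and thus global solutions for $\alpha>d-1$. Schippa, \cite{S}, deduced from the decoupling theorem of Bourgain and Demeter, \cite{BD}, an $L^4$ estimate with a loss of $\frac{d-2}4+$ derivatives for every $\alpha\geq2$. Such an estimate can reach the energy space only if $\alpha>d-2$. Polynomial bounds for higher Sobolev norms were obtained on the circle by Thirouin, \cite{T}, and recently on $\T^d$ by Wang, \cite{W1}, by means of Strichartz estimates. To our knowledge, global regularity for large data was open for all $\frac d2<\alpha\leq d-2$.

Better Strichartz estimates cannot close this gap in general. An eigenfunction of the Laplacian does not disperse, however large $\alpha$ is, and in high dimensions it can be very concentrated. As a result the flow is not $C^3$ on $H^s$ for $s<\frac{d-4}2$, see the Appendix. For $\alpha<d-4$ the problem therefore cannot be solved by iteration in the energy space. Our first theorem gives global regularity far below this threshold. Let
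$$
\alpha_d=\min_{r=2,3,\dots}\ \frac{rd+8r^2(r-1)}{2r-1}.
$$

\begin{theorem}\label{thm:1}
For almost every $\alpha\in(\alpha_d,d)$ there is $\sigma>0$ with the following property. For any $s>\frac d2$ and $u_0\in H^s(\T^d)$, the solution of \eqref{sch} is global, and
$$
\|u(t)\|_{H^s}\les\la t\ra^{\frac{s-\beta}{\sigma}}.
$$
One can take $\sigma=(r-1)(\alpha-8r^2)-r(d-\alpha)$ for any integer $r\geq2$ that makes this number positive.
\end{theorem}

The choice $r\approx d^{1/3}$ shows that
$$
\alpha_d=\frac d2+O(d^{2/3}).
$$
Thus the proportion of the interval $(\frac d2,d)$ which is covered tends to one as $d\to\infty$, whereas the proportion accessible by iteration tends to zero. The choice $r=2$ gives $\alpha_d\leq\frac{2d+32}3$, which is below $d-4$ for $d\geq45$.

The proof uses no dispersive estimate. It exploits the very degeneracy that causes the trouble: the linear frequencies are the numbers $n^\beta$, $n=0,1,2,\dots$, in every dimension. For almost every $\beta$ the small divisors at frequency $M$ are at least $M^{\alpha-C}$, where $C$ depends only on the order of the interaction. This is enough to correct the mass above frequency $M$ to an almost conserved quantity. Nonresonance for almost every exponent was used by Bambusi and Sire, \cite{BS}, together with the Birkhoff normal form of \cite{BG}, to obtain long time existence for small data. The use of normal forms to control the high frequencies of large solutions is due to Bourgain, \cite{B4}, see also \cite{CKO}. In those two papers the equation is already globally wellposed in the energy space.

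Our second theorem has no exceptional set, and it answers the question completely in dimensions five and six. Define
$$
\kappa=\begin{cases}4,&\alpha=4,6,8,\dots,\\ \min(\alpha,3),&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{thm:2}
Fix $d\geq5$ and $\alpha>2$. The equation \eqref{sch} is locally wellposed in $H^s(\T^d)$ for $s>\frac{d-\kappa}2$. If $\alpha>d-\kappa$, then it is globally wellposed in $H^s(\T^d)$ for every $s\geq\beta$, and $\|u(t)\|_{H^s}\les\la t\ra^{C}$ for some $C=C(d,\alpha,s)$.

In particular, for $d=5$ and $d=6$ this holds in the whole energy subcritical range $\alpha>\frac d2$.
\end{theorem}

The local result reaches the scaling index for $2<\alpha\leq3$, and the threshold of the Appendix for even $\alpha$. It rests on a bilinear estimate in which space and time are treated separately, as Burq, G\'erard and Tzvetkov did on the sphere, \cite{BGT2}. The space part is a localized version of the $L^4$ bound for toral eigenfunctions, and we follow the scheme of \cite{B2} and \cite{BD}. Closely related bilinear eigenfunction estimates, with a refinement on the square torus for $d\geq6$, are in Wang, \cite{W2}. We include a proof of the version we need, which allows $d=5$. The time part adapts the large values method of Hal\'asz, Montgomery and Huxley, \cite{H}.

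We do not settle the whole subcritical range when $d\geq7$. For $d=7$ the interval $\frac72<\alpha<4$ remains open. For large $d$ the interval $\frac d2<\alpha\leq\alpha_d$ and a null set of larger exponents remain open.

The plan of the paper is the following. Section 2 fixes the notation and lists the results that we quote. In Section 3 we construct the normal form and prove Theorem~\ref{thm:1}. Section 4 contains the bilinear estimate and the proof of Theorem~\ref{thm:2}. The Appendix gives the short argument for the failure of smoothness.

\section{Notation and Preliminaries}

The torus carries the normalized measure, and we write $u=\sum_{\xi\in\Z^d}u_\xi e^{i\xi\cdot x}$. We put $\la\xi\ra=(1+|\xi|^2)^{1/2}$, $e(y)=e^{2\pi iy}$, and
$$
\|u\|_{H^s}^2=\sum_\xi\la\xi\ra^{2s}|u_\xi|^2,\qquad \|u\|_{\cW}=\sum_\xi|u_\xi|.
$$
The projection to the frequencies $|\xi|>M$ is $\Pi_{>M}$. For dyadic $N\geq2$, $\Pi_N$ is the projection to $N\leq|\xi|<2N$, and $\Pi_1$ is the projection to $|\xi|<2$. A bound by $K^{a+}$ means a bound by $C_\epsilon K^{a+\epsilon}$ for every $\epsilon>0$. Implicit constants in bounds for a solution may depend on its initial datum. By time reversal we consider only $t\geq0$.

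Let $S(t)=e^{-it|D|^\alpha}$. The spaces $X^{s,b}$ of \cite{B1} have the norm
$$
\|u\|_{X^{s,b}}=\|S(-t)u\|_{H^b_t(\R)H^s_x(\T^d)}.
$$
For $b>\frac12$ they embed in $C^0_tH^s_x$. If $\psi$ is a smooth cutoff, $0<b'<\frac12<b<1-b'$ and $T\leq1$, then (see, e.g., \cite{BGT2})
\begin{equation}\label{duh}
\Big\|\psi(t/T)\int_0^tS(t-t')F(t')dt'\Big\|_{X^{s,b}}\les T^{1-b-b'}\|F\|_{X^{s,-b'}}.
\end{equation}
Uniqueness in Theorem~\ref{thm:2} is understood in these spaces, restricted to bounded time intervals.

The three lemmas below are used only in Section 4. The first is the discrete restriction theorem for the sphere, \cite[Section 2]{BD}. The second is the delta method of Duke, Friedlander and Iwaniec in the form given by Marmon and Vishe, \cite[Proposition 1.2]{MV}. The third collects classical facts, see \cite{IK}. We write $c_q(l)=\sum_{a\bmod q,\,(a,q)=1}e(al/q)$, and recall that $|c_q(l)|\leq(q,l)$.

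\begin{lemma}\label{lem:BD}
If $-\Delta F=nF$ on $\T^d$ and $p=\frac{2(d+1)}{d-1}$, then $\|F\|_{L^p}\les \la n\ra^{0+}\|F\|_{L^2}$.
\end{lemma}

\begin{lemma}\label{lem:delta}
For every integer $K\geq1$ there are functions $p_q(z)$, bounded by an absolute constant, such that for any $\theta>0$, and uniformly in $l\in\Z$,
$$
\mathbf 1_{l=0}=\sum_{q\leq K}c_q(l)\int_{|z|<(qK)^{\theta-1}}p_q(z)e(zl)\,dz+O_\theta(K^{-4}).
$$
\end{lemma}

\begin{lemma}\label{lem:cl}
(i) If $(a,q)=1$, then $|\sum_{b\bmod q}e(\frac{ab^2+mb}q)|\leq\sqrt{2q}$. If $p$ is an odd prime, $p\nmid n$, and $j,m\in\Z$, then
$$
\Big|\sum_{a=1}^{p-1}\Big(\frac ap\Big)^je\Big(\frac{na+m\bar a}p\Big)\Big|\leq2\sqrt p,
$$
where $(\frac ap)$ is the Legendre symbol and $a\bar a\equiv1 \pmod p$.

(ii) If $|\phi''|\approx\rho$ on an interval $I$ of length at most $Y$, $Y\geq1$, then
$$
\Big|\sum_{n\in I}e^{i\phi(n)}\Big|\les Y\rho^{1/2}+\rho^{-1/2}.
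$$

(iii) If the real numbers $\omega_n$ are $R$-separated, then for any interval $J$,
$$
\int_J\Big|\sum_na_ne^{it\omega_n}\Big|^2dt\les(|J|+R^{-1})\sum_n|a_n|^2.
$$
\end{lemma}

\section{Fractional NLS in High Dimensions}

For $s>\frac d2$ the space $H^s$ is an algebra contained in $\cW$. Hence \eqref{sch} has a unique local solution, which continues as long as its $H^s$ norm is bounded. For a solution $u\in C([0,T];H^s)$ let
$$
\mu(M)=\sup_{0\leq t\leq T}\|\Pi_{>M}u(t)\|_{L^2}^2.
$$
The next proposition says that only a small fraction of the high frequency mass can cross a large sphere.

\begin{prop}\label{prop:nf}
Fix an integer $r\geq2$. For almost every $\alpha>8r^2$ there are a constant $C$ and a dyadic number $C_0\geq 2$ such that the following holds. If $\|u(t)\|_{\cW}^2\leq W$ on $[0,T]$, $M\geq1$, and $L:=M^{\alpha-8r^2}\geq W$, then
$$
\mu(M)\leq\|\Pi_{>M}u_0\|_{L^2}^2+C\Big(\frac WL+\frac{TW^r}{L^{r-1}}\Big)\mu(M/C_0).
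$$
\end{prop}

We first prove a lower bound for the small divisors. What matters is that the loss $4r^2$ does not depend on $\beta$.

\begin{lemma}\label{lem:div}
Fix $r\geq2$. For almost every $\beta$ there is $c>0$ such that
$$
|a_1n_1^\beta+\dots+a_pn_p^\beta|\geq c\,n_p^{\beta-4r^2}
$$
for all $1\leq p\leq2r$, all integers $1\leq n_1<\dots<n_p$, and all integers $a_i$ with $0<|a_i|\leq r$.
\end{lemma}

\begin{proof}
We may assume $p\geq2$. Let $X=n_p$ and $x_i=\log(X/n_i)$. Then $x_p=0$, and $X^{-1}\leq x_i\leq\log X$ for $i<p$. Define
$$
f_0(\beta)=\sum_{i=1}^pa_ie^{-\beta x_i},\qquad f_i=f_{i-1}'+x_if_{i-1},\quad1\leq i\leq p-1.
$$
Each step removes one exponential, and $f_{p-1}=a_px_1\cdots x_{p-1}$. In particular $|f_{p-1}|\geq X^{1-p}$. Put
$$
\rho=X^{-2r-\frac1{2r-1}},\qquad\delta_i=\tfrac12X^{1-p}\rho^{p-1-i},
$$
and note that $\delta_0\geq\frac12X^{-4r^2}$.

If $|f_0(\beta)|\leq\delta_0$, there is a first index $i\geq1$ with $|f_i(\beta)|>\delta_i$. For this index
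$$
|f_{i-1}(\beta)|\leq\rho\delta_i,\qquad|f_{i-1}'(\beta)|\geq\delta_i(1-\rho\log X)\geq\delta_i/2.
$$
By Rolle's theorem a nonzero real exponential sum with at most $p$ terms has fewer than $p$ real zeros. Thus $\R$ splits into at most $p$ intervals on which $f_{i-1}$ is monotone. On each of them the two inequalities above define a set of measure at most $4\rho$. Therefore
$$
\big|\{\beta:|f_0(\beta)|\leq\tfrac12X^{-4r^2}\}\big|\les\rho.
$$

For fixed $X$ there are $O(X^{2r-1})$ functions $f_0$, and $\sum_XX^{2r-1}\rho<\infty$. By the Borel--Cantelli lemma almost every $\beta$ belongs to only finitely many of these sets. The claim follows after we discard the countably many zeros of the functions $f_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nf}]
Let $\Gamma_j$ be the set of $\vec\xi\in(\Z^d)^{2j}$ with $\xi_1-\xi_2+\dots-\xi_{2j}=0$. A form of order $j$ is a formal sum
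$$
P(u)=\sum_{\Gamma_j}m(\vec\xi)\,u_{\xi_1}\overline{u_{\xi_2}}\cdots u_{\xi_{2j-1}}\overline{u_{\xi_{2j}}},
$$
whose multiplier $m$ is symmetric in the odd and in the even variables. We write $\|P\|=\sup|m|$, and $P\in\cP_j$ if this is finite. The bracket
$$
\{P,Q\}=\sum_\xi\Big(\frac{\partial P}{\partial u_\xi}\frac{\partial Q}{\partial\overline{u_\xi}}-\frac{\partial P}{\partial\overline{u_\xi}}\frac{\partial Q}{\partial u_\xi}\Big)
$$
of forms of orders $j$ and $l$ has order $j+l-1$. Each of its coefficients is a sum of boundedly many terms, since the contracted frequency $\xi$ is determined by the remaining frequencies of $P$. So the bracket is defined for arbitrary multipliers, satisfies the Jacobi identity, and obeys
\begin{equation}\label{br}
\|\{P,Q\}\|\les_{j,l}\|P\|\,\|Q\|.
\end{equation}

Write $E=E_1+E_2$, where $E_1=\sum|\xi|^\alpha|u_\xi|^2$ and $E_2\in\cP_2$. The equation reads $i\partial_tu_\xi=\partial E/\partial\overline{u_\xi}$, so that formally $\frac d{dt}P(u)=-i\{P,E\}(u)$. Let
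$$
A_1=\|\Pi_{>M}u\|_{L^2}^2\in\cP_1.
$$
The multipliers of $\{P,E_1\}$ and $\{P,A_1\}$ are $\Omega m$ and $\nu m$, where
$$
\Omega=\sum_{i=1}^{2j}(-1)^{i+1}|\xi_i|^\alpha,\qquad\nu=\sum_{i=1}^{2j}(-1)^{i+1}\mathbf 1_{|\xi_i|>M}.
$$
Collect the terms of $\Omega$ with the same value of $n=|\xi_i|^2$. If $\nu\neq0$, some $n>M^2$ is left with a nonzero coefficient. Since $\beta>4r^2$, Lemma~\ref{lem:div} gives
\begin{equation}\label{Om}
|\Omega|\ges L\qquad\text{if }\nu\neq0\text{ and }j\leq r.
\end{equation}

We now remove the terms with $\nu\neq0$ from the energy, up to order $r$. Let $2\leq j\leq r$. Suppose that $G=E_1+G_2+G_3+\cdots$ is a formal series with
\begin{equation}\label{ind}
G_l\in\cP_l,\qquad\|G_l\|\les_lL^{2-l},\qquad\{G_l,A_1\}=0\ \text{ for }l<j.
\end{equation}
This holds for $G=E$ and $j=2$. Let $g_j$ be the multiplier of $G_j$, and let $\chi_j$ be the form whose multiplier is $-g_j/\Omega$ where $\nu\neq0$, and zero elsewhere. By \eqref{Om}, $\|\chi_j\|\les L^{1-j}$. Hence, by \eqref{br}, the operator $D_j=\{\chi_j,\cdot\}$ maps $\cP_l$ to $\cP_{l+j-1}$ with norm $O(L^{1-j})$. Moreover $D_jE_1\in\cP_j$ has the multiplier $-\mathbf 1_{\nu\neq0}\,g_j$. It follows that $e^{D_j}G$ satisfies \eqref{ind} with $j+1$ in place of $j$.

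Let $\Phi=e^{D_r}\cdots e^{D_2}$. By construction $\{A_1,\Phi E\}$ has no terms of order $\leq r$. The map $\Phi^{-1}$ preserves brackets of formal series and does not lower orders. So $\{\Phi^{-1}A_1,E\}$ has no such terms either. Writing $\Phi^{-1}A_1=A_1+A_2+\cdots$ with $A_l\in\cP_l$, we obtain
$$
\|A_l\|\les L^{1-l},\qquad\{A_l,E_1\}=-\{A_{l-1},E_2\},\qquad2\leq l\leq r.
$$
Therefore
\begin{equation}\label{mod}
\frac d{dt}(A_1+\dots+A_r)(u)=-iB(u),\qquad B=\{A_r,E_2\}\in\cP_{r+1},\qquad\|B\|\les L^{1-r}.
\end{equation}
Termwise differentiation is justified, because $S(-t)u\in C^1_t\cW$ and both $A_l$ and $\{A_l,E_1\}$ have bounded multipliers.

It remains to locate the frequencies in these forms. Suppose that every monomial of $P$ contains a frequency of size $\ges M$. Then the same is true of $\{P,Q\}$, with a constant depending on the order of $Q$. Indeed, the large frequency either survives, or it is contracted and equals a signed sum of the surviving frequencies of $Q$. The forms $A_2,\dots,A_r,B$ are sums of iterated brackets starting from $A_1$, so they have this property. On $\Gamma_j$ the two largest frequencies are comparable. Thus each of their monomials has two frequencies larger than $M/C_0$, where $C_0=C_0(r)$. We put these two factors in $\ell^2$ and the others in $\ell^1$. Young's inequality gives
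$$
|A_l(u)|\les(W/L)^{l-1}\mu(M/C_0),\qquad|B(u)|\les W^rL^{1-r}\mu(M/C_0).
$$
Integrating \eqref{mod} finishes the proof.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The inequality $\alpha>\alpha_d$ means that
$$
\sigma=(r-1)(\alpha-8r^2)-r(d-\alpha)>0
$$
for some $r\geq2$. Since $\alpha<d$, this implies $\alpha>8r^2$. We discard the null sets of Proposition~\ref{prop:nf} for all $r$.

Let $[0,T]$ lie in the interval of existence, and put $Y=1+\sup_{[0,T]}\|u(t)\|_{H^s}$. The conservation laws give $\|u(t)\|_{H^\beta}\les1$ and $\mu(M)\les M^{-\alpha}$. Note that $\beta<\frac d2<s$. Splitting the frequencies at $Y^{1/(s-\beta)}$ and using the Cauchy--Schwarz inequality, we see that we can take
$$
1\leq W\les Y^{\frac{d-\alpha}{s-\beta}}.
$$
Let $M_0$ be the smallest dyadic number with
\begin{equation}\label{M0}
M_0^{(r-1)(\alpha-8r^2)}\geq C_1(1+T)W^r.
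\end{equation}
If $C_1$ is large enough, depending on $s$, $r$ and $\alpha$, then Proposition~\ref{prop:nf} yields
$$
M^{2s}\mu(M)\leq M^{2s}\|\Pi_{>M}u_0\|_{L^2}^2+\tfrac12(M/C_0)^{2s}\mu(M/C_0),\qquad M\geq M_0.
$$
We sum this over dyadic $M\in[M_0,M_1]$, absorb the terms with $M/C_0\geq M_0$ into the left hand side, and let $M_1\to\infty$. This gives
$$
\sum_{M\geq M_0}M^{2s}\mu(M)\les\|u_0\|_{H^s}^2+M_0^{2s-\alpha}.
$$
The frequencies below $M_0$ are controlled by the $H^\beta$ norm. Hence $Y\les M_0^{s-\beta}$, and so $W\les M_0^{d-\alpha}$. By the minimality of $M_0$ in \eqref{M0},
$$
M_0^{(r-1)(\alpha-8r^2)}\les(1+T)M_0^{r(d-\alpha)},
$$
that is, $M_0^\sigma\les1+T$. We conclude that $Y\les(1+T)^{(s-\beta)/\sigma}$, with a constant independent of $T$. In particular the solution is global.
\end{proof}

\section{Fractional NLS in the Energy Space}

In this section $d\geq5$ and $\alpha>2$ are arbitrary, and $s_0=\frac{d-\kappa}2$. Theorem~\ref{thm:2} will follow from the next estimate, in which the frequency of $f$ is unrestricted.

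\begin{prop}\label{prop:bil}
For dyadic $K\geq1$ we have
$$
\|S(t)f\cdot S(t)\Pi_Kg\|_{L^2([0,1]\times\T^d)}\les K^{s_0+}\|f\|_{L^2}\|g\|_{L^2}.
$$
\end{prop}

The proof requires two lemmas, one in the space variable and one in the time variable.

\begin{lemma}\label{lem:cap}
Suppose that the Fourier support $\mathcal S$ of $F$ lies on a sphere $|\xi|^2=n$ and has diameter at most $K$, where $K\geq1$. Then, uniformly in $n$,
$$
\|F\|_{L^4}^4\les K^{d-4+}\|F\|_{L^2}^4.
$$
\end{lemma}

\begin{proof}
We may assume that $K$ is a large integer and $\|F\|_{L^2}=1$. In exponents, $C$ denotes constants depending only on $d$.

\smallskip\noindent
Step 1. Reduction to $n\leq K^C$. Fix $\xi_0\in\mathcal S$, and let $V$ be the span of $\mathcal S-\xi_0$. Every $\eta\in\mathcal S-\xi_0$ satisfies $|\eta|\leq K$ and $2\xi_0\cdot\eta=-|\eta|^2$. Choose a basis of $V$ among these vectors. By Cramer's rule, the projection of $\xi_0$ to $V$ has length at most $K^C$, and $V^\perp$ has a basis of integer vectors of length at most $K^C$. Hence there is $\zeta\in V^\perp\cap\Z^d$ with $|\xi_0-\zeta|\leq K^C$. The set $\mathcal S-\zeta$ lies on the sphere $|\xi|=|\xi_0-\zeta|$. After multiplying $F$ by $e^{-i\zeta\cdot x}$ we may therefore assume that $1\leq n\leq K^C$, the case $n=0$ being trivial.

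\smallskip\noindent
Step 2. Decomposition of the sphere. Fix a small $\theta>0$, and write $\lessapprox$ for an inequality up to a factor $O_\theta(K^{C\theta})$. We split the main term of Lemma~\ref{lem:delta} into $O(\log^2K)$ pieces $h_{Q,\delta}(l)$, on which
$$
Q\leq q<2Q,\qquad\delta\leq K^{-2}+|z|<2\delta.
$$
Here $1\leq Q\leq K$, $\delta\geq K^{-2}$ and $QK\delta\lessapprox1$. From $|c_q(l)|\leq(q,l)$ and the divisor bound,
\begin{equation}\label{h}
|h_{Q,\delta}(0)|\les Q^2\delta,\qquad|h_{Q,\delta}(l)|\lessapprox Q\delta\quad\text{for }0<|l|\leq K^C.
\end{equation}
Let $\chi(\xi)=\chi_0(\frac{\xi-\xi_0}K)$, where $\chi_0\in C_c^\infty(\R^d)$, $0\leq\chi_0\leq1$, and $\chi_0=1$ on the closed unit ball. We claim that
\begin{equation}\label{ker}
\sup_x\Big|\sum_\xi\chi(\xi)h_{Q,\delta}(|\xi|^2-n)e(\xi\cdot x)\Big|\lessapprox B_{Q,\delta}:=Q^{\frac{3-d}2}\delta^{1-\frac d2}.
\end{equation}

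Fix $q,z,x$, and put $\phi(\xi)=\chi(\xi)e(\xi\cdot x+z(|\xi|^2-n))$ and $\widehat\phi(y)=\int\phi(\xi)e(-y\cdot\xi)d\xi$. Poisson summation gives
$$
\sum_\xi c_q(|\xi|^2-n)\phi(\xi)=\sum_{m\in\Z^d}T_q(m)\widehat\phi(m/q),
$$
where
$$
T_q(m)=q^{-d}\sum_{b\in(\Z/q\Z)^d}c_q(|b|^2-n)e(b\cdot m/q).
$$
By stationary and nonstationary phase,
$$
|\widehat\phi(y)|\les\delta^{-d/2}\Big(1+\frac{|x+2z\xi_0-y|}{K\delta}\Big)^{-d-1}.
$$
Since $qK\delta\lessapprox1$, we get $\sum_m|\widehat\phi(m/q)|\lessapprox\delta^{-d/2}$.

Next let $T_q=\sup_m|T_q(m)|$. By the Chinese remainder theorem, $T_{q_1q_2}\leq T_{q_1}T_{q_2}$ for coprime $q_1,q_2$. Lemma~\ref{lem:cl}(i) gives $T_q\les q^{1-d/2}$ for all $q$. For a prime $p\nmid2n$, evaluating the Gauss sums in $b$ leaves the second sum of that lemma, so $T_p\leq2p^{(1-d)/2}$. Write $q=q_1q_2$, where $q_1$ is the product of the primes that divide $q$ exactly once and do not divide $2n$. Then $T_q\lessapprox q^{(1-d)/2}q_2^{1/2}$. The number $q_2$ is a divisor of $2n$ times a squarefull number, and there are $O(y^{1/2})$ squarefull numbers up to $y$. Thus
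$$
\sum_{Q\leq q<2Q}T_q\lessapprox Q^{\frac{3-d}2}\sum_{q_2<2Q}q_2^{-1/2}\lessapprox Q^{\frac{3-d}2}.
$$
The integration in $z$ contributes a factor $O(\delta)$, and \eqref{ker} follows.

\smallskip\noindent
Step 3. Level sets. Fix $\gamma>0$, and choose $\theta$ much smaller than $\gamma$. By Lemma~\ref{lem:BD}, the set where $|F|^2\leq K^{\frac{d-1}2+2\gamma}$ contributes to $\|F\|_{L^4}^4$ at most
$$
K^{0+}\big(K^{\frac{d-1}2+2\gamma}\big)^{\frac{d-3}{d-1}}\les K^{\frac{d-3}2+2\gamma}\leq K^{d-4+2\gamma}.
$$
Since $|F|^2\les K^d$, it suffices to prove that $\Sigma=\{|F|>\lambda\}$ satisfies
\begin{equation}\label{lev}
\lambda^4|\Sigma|\les K^{d-4+2\gamma}\qquad\text{for }K^{\frac{d-1}2+2\gamma}\leq\lambda^2\les K^d.
\end{equation}
Call a piece major if $B_{Q,\delta}>K^{-\gamma}\lambda^2$, and minor otherwise. As $d\geq5$ and $\delta\geq K^{-2}$, a major piece satisfies
$$
Q\delta=B_{Q,\delta}^{-1}\,Q^{\frac{5-d}2}\delta^{2-\frac d2}\leq K^{d-4+\gamma}\lambda^{-2},\qquad(Q^2\delta)^{\frac{d-3}4}=B_{Q,\delta}^{-1}\,\delta^{\frac{1-d}4}\leq K^{-\gamma}.
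$$
Let $h$ be the sum of the minor pieces. It differs from $\mathbf 1_{l=0}$ by the major pieces and an error $O(K^{-4})$. So \eqref{h} gives
$$
|h(0)|\geq\tfrac12,\qquad|h(l)|\les K^{d-4+2\gamma}\lambda^{-2}\quad\text{for }0<|l|\leq K^C.
$$
By \eqref{ker}, the multiplier $\chi(\xi)h(|\xi|^2-n)$ has a kernel bounded by $\lambda^2/4$. With $g=\mathbf 1_\Sigma F/|F|$ we obtain
\begin{align*}
\lambda^2|\Sigma|^2\leq|\la F,g\ra|^2&\leq\sum_{|\xi|^2=n}\chi(\xi)|g_\xi|^2\\
&\leq2\Big|\sum_\xi\chi(\xi)h(|\xi|^2-n)|g_\xi|^2\Big|+O\big(K^{d-4+2\gamma}\lambda^{-2}|\Sigma|\big)\\
&\leq\tfrac12\lambda^2|\Sigma|^2+O\big(K^{d-4+2\gamma}\lambda^{-2}|\Sigma|\big).
\end{align*}
This proves \eqref{lev}.
\end{proof}

\begin{lemma}\label{lem:time}
Let $\vartheta=2-\frac\kappa2$ and $X\geq1$. If $U(t)=\sum_{n\geq0}a_ne^{-itn^\beta}$ and $V(t)=\sum_{0\leq m<X}b_me^{-itm^\beta}$, then
$$
\int_0^1|UV|^2dt\les X^{\vartheta+}\|a\|_{\ell^2}^2\|b\|_{\ell^2}^2.
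$$
\end{lemma}

\begin{proof}
Case 1. $\beta\geq2$ is an integer, so that $\vartheta=0$. We integrate over $[0,2\pi]$ and apply Parseval's identity to $|U|^2$ and $|V|^2$. Only the frequencies $|l|\leq X^\beta$ contribute, and $l=0$ gives $\|a\|_{\ell^2}^2\|b\|_{\ell^2}^2$. For $l\neq0$, a solution of $n^\beta-n'^\beta=l$ is determined by the divisor $n-n'$ of $l$. Hence
$$
\sum_{0<|l|\leq X^\beta}\Big|\sum_{n^\beta-n'^\beta=l}a_n\overline{a_{n'}}\Big|^2\les X^{0+}\|a\|_{\ell^2}^4.
$$
The same holds for $b$, and the Cauchy--Schwarz inequality gives the claim.

\smallskip\noindent
Case 2. $\beta$ is not an integer, so that $\vartheta=\max(2-\beta,\frac12)$. Let $U_j$ be the part of $U$ with $jX^\beta\leq n^\beta<(j+1)X^\beta$. Take a Schwartz function $\psi$ with $|\psi|\geq1$ on $[0,1]$ and with Fourier support in $[-1,1]$. The functions $\psi U_jV$ have boundedly overlapping Fourier supports. Moreover, a translation in time only changes the phases of the coefficients. By H\"older's inequality it therefore suffices to show that $\|U_j\|^4_{L^4[0,1]}$ and $\|V\|^4_{L^4[0,1]}$ are $O(X^{\vartheta+})$ when the coefficients are normalized in $\ell^2$.

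This reduces matters to the bound
\begin{equation}\label{L4}
\int_0^1|U|^4dt\les X^{\vartheta+},\qquad U=\sum_{n\in I}a_ne^{-itn^\beta},\quad\|a\|_{\ell^2}=1,
\end{equation}
where $Z\geq X$ and $I\subset[Z,2Z]$ is an interval of length at most $Y:=X^\beta Z^{1-\beta}\leq X$. Indeed, for $j\geq1$ the sum $U_j$ has this form with $Z=j^{1/\beta}X$. Apart from a constant term, $U_0$ and $V$ split into $O(\log 2X)$ dyadic blocks, to which we apply \eqref{L4} with both parameters equal to the size of the block.

We may assume $Y\geq1$. The frequencies are $R$-separated, where $R=Z^{\beta-1}\geq1$. By Lemma~\ref{lem:cl}(iii), $\int_0^1|U|^2\les1$. Also $|U|^2\les Y$. So we only need to consider the sets $\{|U|>\lambda\}$ for the $O(\log 2X)$ dyadic levels with $X^\vartheta\leq\lambda^2\les Y$.

Let $k(t)=\sum_{n\in I}e^{itn^\beta}$. By Lemma~\ref{lem:cl}(ii) with $\rho=|t|Z^{\beta-2}$,
$$
|k(t)|\leq\frac{\lambda^2}2\qquad\text{for}\quad T_0:=\frac{CZ^{2-\beta}}{\lambda^4}\leq|t|\leq T_1:=\frac{\lambda^4Z^{2-\beta}}{CY^2}.
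$$
Let $\Sigma$ be the part of $\{|U|>\lambda\}$ in an interval of length $T_1$, and let $g=\mathbf 1_\Sigma U/|U|$. Split $g=\sum g_j$ according to consecutive intervals of length $T_0$. Then
$$
\lambda^2|\Sigma|^2\leq\sum_{n\in I}\Big|\int g(t)e^{itn^\beta}dt\Big|^2=\sum_{j,j'}\iint k(t-t')g_j(t)\overline{g_{j'}(t')}\,dt\,dt'.
$$
The terms with $|j-j'|\geq2$ add up to at most $\frac12\lambda^2|\Sigma|^2$. By the dual form of Lemma~\ref{lem:cl}(iii), the others add up to at most
$$
3\sum_j\sum_{n\in I}\Big|\int g_j(t)e^{itn^\beta}dt\Big|^2\les(T_0+R^{-1})|\Sigma|.
$$
Thus $\lambda^2|\Sigma|\les T_0+R^{-1}$. Covering $[0,1]$ by at most $1+T_1^{-1}$ intervals, we find
$$
\lambda^4\big|\{t\in[0,1]:|U|>\lambda\}\big|\les\frac{\lambda^2}{Z^{\beta-1}}+\frac{Y^2}{Z\lambda^2}+\frac{Y^2}{\lambda^6}+\frac{Z^{2-\beta}}{\lambda^2}.
$$
The first three terms are $\les X^{2-\beta}+X^{1-\vartheta}+X^{2-3\vartheta}\les X^\vartheta$. The last one is at most $1$ if $\beta\geq2$. If $\beta<2$, then $X^{2-\beta}\leq\lambda^2\les X^\beta Z^{1-\beta}$ forces $Z\les X^2$. In that case the last term is $\les X^{2(2-\beta)-\vartheta}\leq X^\vartheta$. This proves \eqref{L4}.
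\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bil}]
Let $f=\sum_nF_n$ and $\Pi_Kg=\sum_{m<4K^2}G_m$ be the decompositions into eigenfunctions of $-\Delta$. We apply Lemma~\ref{lem:time} at each point $x$, with $a_n=F_n(x)$, $b_m=G_m(x)$ and $X=4K^2$. After integration in $x$ this gives
$$
\|S(t)f\cdot S(t)\Pi_Kg\|_{L^2([0,1]\times\T^d)}^2\les K^{4-\kappa+}\sum_{n,m}\|F_nG_m\|_{L^2}^2.
$$
Now split $F_n$ according to frequency cubes of side $K$. The products of these pieces with $G_m$ are almost orthogonal. By H\"older's inequality and Lemma~\ref{lem:cap},
$$
\|F_nG_m\|_{L^2}^2\les K^{d-4+}\|F_n\|_{L^2}^2\|G_m\|_{L^2}^2.
$$
Summing in $n$ and $m$ yields the claim.
\end{proof}

We close the section with the proof of the second theorem. The passage from the bilinear estimate to wellposedness follows \cite{BGT2}, and the iteration for the growth bound is that of Bourgain, \cite{B3}.

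\begin{proof}[Proof of Theorem~\ref{thm:2}]
Writing functions as superpositions of modulated free solutions, as in \cite[Lemma 2.3]{BGT2}, we deduce from Proposition~\ref{prop:bil} that for $b>\frac12$,
$$
\|u\,\Pi_Kv\|_{L^2(\R\times\T^d)}\les K^{s_0+}\|u\|_{X^{0,b}}\|v\|_{X^{0,b}}.
$$
By Bernstein's inequality and the embedding $X^{0,1/4}\subset L^4_tL^2_x$, the same bound holds for $b=\frac14$ with the factor $K^{d/2}$. By interpolation, for each $s_1>s_0$ there is $b'<\frac12$ with
\begin{equation}\label{bX}
\|u\,\Pi_Kv\|_{L^2(\R\times\T^d)}\les K^{s_1}\|u\|_{X^{0,b'}}\|v\|_{X^{0,b'}}.
\end{equation}
For $s\geq s_2>s_1$ this implies
\begin{equation}\label{tri}
\|u_1\overline{u_2}u_3\|_{X^{s,-b'}}\les\sum_{j=1}^3\|u_j\|_{X^{s,b'}}\prod_{i\neq j}\|u_i\|_{X^{s_2,b'}}.
\end{equation}
To see this, test against a function of frequency $N_0$, and let $N_1\geq N_2\geq N_3$ be the frequencies of the three factors, so that $N_0\les N_1$. Apply \eqref{bX} to the pairs $(N_1,N_2)$ and $(N_0,N_3)$. The resulting weight $(N_0/N_1)^s(N_2N_3)^{s_1-s_2}$ is summable by Schur's test.

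Fix $\frac12<b<1-b'$. By \eqref{duh} and \eqref{tri}, the contraction principle gives local wellposedness in $H^s$ for $s>s_0$. The existence time depends only on $s$ and $\|u_0\|_{H^{s_2}}$. The fixed point, which is defined for all times and which we also call $u$, satisfies
\begin{equation}\label{per}
\|u\|_{X^{s',b}}\les\|u_0\|_{H^{s'}},\qquad s_2\leq s'\leq s.
\end{equation}
Now let $\alpha>d-\kappa$, that is, $\beta>s_0$. We can then take $s_0<s_1<s_2=\beta$. Since $\kappa\leq\alpha$, we have $\alpha>\frac d2$ and $H^\beta\subset L^4$. The conservation laws extend to $H^\beta$ solutions by continuous dependence. They give a uniform time step $T_*\leq1$, and hence global wellposedness for $s\geq\beta$.

It remains to bound the growth for $s>\beta$. We claim that for some $0<\eta\leq s-\beta$,
\begin{equation}\label{inc}
\|u(T)\|_{H^s}^2-\|u_0\|_{H^s}^2\les\|u_0\|_{H^{s-\eta}}^2,\qquad0\leq T\leq T_*,
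\end{equation}
with a constant that depends on $u_0$ only through its $H^\beta$ norm. We may assume that $u$ is smooth. In the notation of Section 3, the left hand side is a constant multiple of
$$
\int_0^T\sum_{\Gamma_2}m(\vec\xi)\,u_{\xi_1}\overline{u_{\xi_2}}u_{\xi_3}\overline{u_{\xi_4}}\,dt,\qquad m=\sum_{i=1}^4(-1)^{i+1}\la\xi_i\ra^{2s}.
$$
Decompose each factor dyadically, and let $N\geq N'\geq K\geq K'$ be the four frequencies in decreasing order. Then $N\approx N'$. Each $N$ occurs in $O(\log^2 2N)$ blocks. So by \eqref{per} it suffices to bound each block by
$$
N^{2s-3\eta}\,\mathcal N,\qquad\mathcal N=\|\Pi_Nu\|_{X^{0,b}}\|\Pi_{N'}u\|_{X^{0,b}}.
$$
Let $\gamma=\frac1{2(d+1)}$. There are three cases.

\smallskip\noindent
Case 1. $K\ges N^\gamma$. We treat the four terms of $m$ separately and use \eqref{bX} twice. This gives the bound
$$
N^{2s}(KK')^{s_1-\beta}\mathcal N\les N^{2s-\gamma(\beta-s_1)}\mathcal N.
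$$

\smallskip\noindent
Case 2. $K\ll N^\gamma$, and exactly one of the two high frequency factors is conjugated. The two high frequencies differ by $O(N^\gamma)$, so $|m|\les N^{2s-1+\gamma}$. Each low frequency factor has $\cW$ norm $O(N^{\gamma d/2})$. Young's inequality at each time gives the bound $N^{2s-\frac12}\mathcal N$.

\smallskip\noindent
Case 3. $K\ll N^\gamma$, and both or neither of them are conjugated. Then $|\Omega|\approx N^\alpha$. Put $v_\xi=e^{it|\xi|^\alpha}u_\xi$. The space $H^b(\R)$ is an algebra, and
$$
\Big|\int_0^Te^{-it\Omega}w(t)\,dt\Big|\les\int\frac{|\widehat w(\tau)|}{\la\tau-\Omega\ra}d\tau\les|\Omega|^{-1/2}\|w\|_{H^b}.
$$
We apply this to $w=v_{\xi_1}\overline{v_{\xi_2}}v_{\xi_3}\overline{v_{\xi_4}}$, and use Young's inequality for the sequence $\|v_\xi\|_{H^b}$. The block is bounded by $N^{2s-\beta+\gamma d}\mathcal N\leq N^{2s-\frac12}\mathcal N$.

\smallskip
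This proves \eqref{inc}. By interpolation with the $H^\beta$ norm, $y_n=1+\|u(nT_*)\|_{H^s}^2$ satisfies
$$
y_{n+1}\leq y_n+Cy_n^{1-\frac\eta{s-\beta}}.
$$
Hence $y_n\les\la n\ra^{(s-\beta)/\eta}$, and the theorem follows.
\end{proof}

\section*{Appendix. Failure of Smoothness of the Flow}

Let $d\geq5$, $\alpha>0$ and $T>0$. We show that the map $u_0\mapsto u(T)$ cannot be $C^3$ near the origin of $H^s$ when $0\leq s<\frac{d-4}2$. The argument is a standard one, and the role of concentrated eigenfunctions was pointed out on spheres in \cite{BGT1}.

If the map were $C^3$, its third derivative at the origin would satisfy, for trigonometric polynomials $f$,
$$
\Big\|\int_0^TS(-t)\big(|S(t)f|^2S(t)f\big)dt\Big\|_{H^s}\les\|f\|_{H^s}^3.
$$
By the pigeonhole principle there are arbitrarily large radii $N$ for which the sphere $|\xi|=N$ contains $\rho\ges N^{d-2}$ lattice points. Let $f=\sum_{|\xi|=N}e^{i\xi\cdot x}$. Then the integral equals $T|f|^2f$, and $|f|\ges\rho$ for $|x|\ll N^{-1}$. Pairing with $f$ gives
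$$
T\rho^4N^{-d}\les T\|f\|_{L^4}^4\les\|f\|_{H^s}^3\|f\|_{H^{-s}}\approx N^{2s}\rho^2.
$$
Thus $N^{d-4}\les N^{2s}$, which forces $s\geq\frac{d-4}2$. In particular the flow is not $C^3$ on the energy space when $\alpha<d-4$.

\end{document}
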